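\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\voc}[1]{\mathbf{V}[#1]}
\newcommand{\rep}{\mathbf{L}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathsf{G}}
\DeclareMathOperator{\card}{card}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]
\noindent\textbf{Proof:}}{\hfill$\Box$\par\end{trivlist}}

\renewcommand{\thesection}{\Roman{section}}

\begin{document}

\title{On the Vocabulary of Grammar-Based Codes\\ and the Entropy Rate of Texts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
D\k{e}bowski's theorem about facts and words says that a finite-energy text of
length $n$ which describes $n^\beta$ independent facts contains at least
$n^\beta/\log n$ different words, in the sense of moments and for infinitely
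many $n$. Words are the nonterminals of a shortest grammar-based encoding. We
show that the facts are not needed and that the vocabulary is almost linear.
For shortest unrestricted or flat grammars and any stationary ergodic source of
positive entropy rate, the number of words is $n^{1-o(1)}$, almost surely and
for all large $n$. For any stationary finite-energy source, and for a wider
family of codes, it is infinitely often at least of order
$n\log\log\log n/(\log n)^3$. This order is optimal for that family, in which
``infinitely often'' cannot be replaced by ``for all large $n$''.
\end{abstract}

\section{Introduction}
\label{secIntro}

\begin{quotation}
``Frequently the messages have \emph{meaning} [...]. These semantic aspects of
communication are irrelevant to the engineering problem.''
\begin{flushright}
C. E. Shannon \cite{Shannon48}
\end{flushright}
\end{quotation}

The purpose of this paper is to find how fast the vocabulary of a shortest
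grammar-based code grows. The question comes from \cite{Debowski11}, where a
power-law growth of this vocabulary was derived from a power-law growth of the
number of facts that the text describes. We will prove a stronger proposition,
which reads informally:
\begin{itemize}
\item[(H$^*$)] If a text of length $n$ carries a positive amount of information
per symbol then it contains $n^{1-o(1)}$ different words, whether or not it
describes any facts.
\end{itemize}
We use the model of \cite{Debowski11}, which we recall first. The input alphabet
is $\X=\{0,\dots,D_X-1\}$. Symbols $\log$ and $\lg$ denote the natural and the
binary logarithm.

\medskip

\textbf{The number of words in a text:} An \emph{admissible grammar}
\cite{KiefferYang00} is a list $\G=(\alpha_1,\dots,\alpha_V)$ of rules
$A_i\to\alpha_i$, where $\alpha_i\in(\X\cup\{A_{i+1},\dots,A_V\})^*$. Each symbol
derives one string over $\X$, its \emph{expansion}, and $\G$ generates the
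expansion of $A_1$. We call $\alpha_1$ the start rule and the other rules
secondary. Unused rules are allowed. The \emph{vocabulary size} is
$\voc{\G}:=V$.

A \emph{local encoder} first writes $\alpha_1,\dots,\alpha_V$ as one string of
integers. A terminal $x$ is written as $x$, and an occurrence of $A_j$ in
$\alpha_i$ as $D_X+1+j-i$. Two further integers serve as delimiters: $D_X$
separates the rules and $D_X+1$ ends the list. Each integer $m$ is then replaced
with its codeword $B_{\rm S}(m)$ in a prefix-free code over $D_Y$ letters. We
call $\ell(m):=|B_{\rm S}(m)|\log D_Y$ the \emph{cost} of $m$. It is required
that $\ell$ be nondecreasing and that
\begin{align}
\label{Cost}
\limsup_{m\to\infty}\ell(m)/\log m=1 .
\end{align}
The total cost of $\G$ is written $\|\G\|$. Terminals and delimiters cost at most
$a:=\ell(D_X+1)$.

Let $\mathcal{G}$ be the class of all admissible grammars, $\mathcal{F}$ the
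class of \emph{flat} grammars, whose secondary rules are nonempty strings of
terminals, and $\mathcal{D}$ the class of flat grammars whose secondary rules
have a common length $k$. A \emph{block grammar} is a member of $\mathcal{D}$
whose start rule is a string of nonterminals, containing all secondary ones,
followed by fewer than $k$ terminals. Consider a class $\mathcal{J}$ that
contains the block grammars and is closed under three operations:
\begin{enumerate}
\item \emph{flattening}, which replaces the secondary rules with their
expansions;
\item \emph{deleting}, which substitutes $\alpha_i$ for a secondary $A_i$, drops
its rule, and renumbers the nonterminals;
\item \emph{cropping}, which cuts the start rule so that it generates a prefix or
a suffix of the text, the remaining part of a cut nonterminal being spelled out.
\end{enumerate}
The examples named in \cite{Debowski11} are $\mathcal{G}$, $\mathcal{F}$, and
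$\mathcal{D}$. A transform $\Gamma$ is \emph{admissibly minimal} if, for some
such class $\mathcal{J}$ and some local encoder, $\Gamma(w)$ has the least cost
among the grammars in $\mathcal{J}$ that generate $w$. We put
$c(w):=\|\Gamma(w)\|$.

\medskip

\textbf{The model of texts and facts:} The text is a stationary process
$(X_i)_{i\in\mathbb{Z}}$ over $\X$, and we study
\[
V_n:=\voc{\Gamma(X_{1:n})},\qquad X_{m:n}:=X_m\dots X_n .
\]
Let $h$ be the entropy rate of the process and $h_F$ the entropy rate of its
random ergodic component, so that $h=\E h_F$ \cite{GrayDavisson74}. The process
has \emph{finite energy} \cite{Shields97} if, for some $K_0$ and $q<1$, the
conditional probability that any block $w$ is followed by any block $u$ is at
most $K_0q^{|u|}$. Then $h_F>0$ almost surely.

The process is \emph{strongly nonergodic} if there are independent fair bits
$Z_k$, called facts, and functions $s_k$ such that
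$\lim_nP(s_k(X_{t+1:t+n})=Z_k)=1$ for all $t$ and $k$. Put
$U_\delta(n):=\{k:P(s_k(X_{1:n})=Z_k)\ge\delta\}$. The main theorem of
\cite{Debowski11} states that if such a process has finite energy and
\begin{align}
\label{Premise}
\liminf_{n\to\infty}\card U_\delta(n)/n^\beta>0
\end{align}
for some $\beta\in(0,1)$ and $\delta\in(\frac12,1)$, then
\begin{align}
\label{OldClaim}
\limsup_{n\to\infty}\E\left(\frac{V_n}{n^\beta/\log n}\right)^p>0,\qquad p>1 .
\end{align}

\medskip

Our first result formalizes (H$^*$). It holds almost surely and for all large
$n$, and it assumes neither facts nor finite energy.

\begin{theorem}
\label{theoAll}
Let $\Gamma$ be admissibly minimal with $\mathcal{J}=\mathcal{G}$ or
$\mathcal{J}=\mathcal{F}$. For every stationary process over $\X$,
\[
\lim_{n\to\infty}\frac{\log V_n}{\log n}=1
\quad\text{almost surely on the event }(h_F>0).
\]
If $h>0$ then also $\lim_n\log\E V_n/\log n=1$.
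\end{theorem}

The second result gives a finer bound for more transforms. Let $\rep(w)$ be the
greatest length of a string that occurs in $w$ at two different positions. The
proof of (\ref{OldClaim}) rests on the \emph{splitting inequality}
\begin{align}
\label{Split}
c(u)+c(v)-c(uv)\le\Delta(uv),\qquad
\Delta(w):=W\,\voc{\Gamma(w)}\,(1+\rep(w)),
\end{align}
where $W$ is a constant. We assume the same inequality and verify it in Lemma
\ref{lemSplit} for $\mathcal{J}=\mathcal{G}$ and for every
$\mathcal{J}\subset\mathcal{F}$.\footnote{Theorem 6 of \cite{Debowski11} states
(\ref{Split}) for all admissibly minimal transforms. Its proof uses that deleting
a nonterminal which occurs once shortens the code. This step is not justified for
grammars that are not flat, since the deletion may increase the differences
$j-i$. We therefore do not rely on it.} Put
\[
\psi(n):=\frac{n\log\log\log n}{(\log n)^3}.
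\]

\begin{theorem}
\label{theoOften}
Let $\Gamma$ be an admissibly minimal transform that satisfies (\ref{Split}), for
instance any one with $\mathcal{J}=\mathcal{G}$ or
$\mathcal{J}\subset\mathcal{F}$. For every stationary finite-energy process over
$\X$,
\[
\limsup_{n\to\infty}\frac{V_n}{\psi(n)}>0\quad\text{almost surely},
\qquad
\limsup_{n\to\infty}\frac{\E V_n}{\psi(n)}>0 .
\]
\end{theorem}

Hence the upper limit in (\ref{OldClaim}) is infinite for all $\beta<1$ and
$p\ge1$, with no assumption about facts. Neither the order $\psi(n)$ nor the upper
limit in Theorem \ref{theoOften} can be improved:

\begin{theorem}
\label{theoSharp}
There is an admissibly minimal transform with $\mathcal{J}\subset\mathcal{F}$ such
that, for independent fair bits $X_i$, we have $V_n=O(\psi(n))$ almost surely and
$\E V_n=O(\psi(n))$.
\end{theorem}

\begin{theorem}
\label{theoLiminf}
There is a stationary finite-energy strongly nonergodic process over four letters
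that satisfies (\ref{Premise}) for all $\beta$ and $\delta$ and has the following
property. For every function $\omega(n)\to\infty$ there are an admissibly minimal
transform with $\mathcal{J}=\mathcal{D}$ and lengths $n_1<n_2<\dots$ such that
$P(V_{n_j}>\omega(n_j))\le n_j^{-j}$.
\end{theorem}

Since $V_n=O(n)$, it follows that (\ref{OldClaim}) with a lower limit is false for
$\mathcal{D}$ in general. By Theorem \ref{theoAll}, it is true for $\mathcal{G}$
and $\mathcal{F}$.

Later versions of the theorem about facts and words
\cite{Debowski18,Debowski22a} relax the assumptions on the source. They define
words differently and still bound their number by the number of facts. Closer to
our results are the bounds driven by the entropy rate. For irreducible grammars,
the vocabulary is at least of the order of the square root of the grammar length
\cite{Debowski07}, which gives $\sqrt{hn/\log n}$. In \cite{Debowski11b} it was
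supposed that admissibly minimal grammars avoid this effect and respond to the
mutual information between blocks instead. The closest work that we know is
\cite{Debowski22b}. For a variant of the local encoder, it relates the power-law
rates of vocabulary, code-based mutual information, and redundancy, and it extends
the square-root bound to a ``false power law'' for minimal grammars. Its early
version also reports that the minimal block code hardly separates English from a
random permutation of its letters. We are not aware of an earlier bound with
exponent one.

Our theorems show that the growth exponent of this vocabulary cannot distinguish
a text about facts from coin tossing. They do not affect the link between facts
and mutual information \cite[Theorem 2]{Debowski11}. They are asymptotic and
concern exact minimizers, so they do not contradict experiments with finite texts.
The class in Theorem \ref{theoSharp} is built for the purpose, and we do not
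determine the exact order of $V_n$ for $\mathcal{G}$ and $\mathcal{F}$ themselves.

The paper is arranged as follows. Section \ref{secMain} proves Theorems
\ref{theoAll} and \ref{theoOften}, using lemmas on minimal codes from Section
\ref{secCodes}. Section \ref{secExamples} constructs the examples of Theorems
\ref{theoSharp} and \ref{theoLiminf}. Appendices \ref{appTypical} and
\ref{appRepeats} contain the counting arguments for ergodic processes.

\section{The proof of Theorems \ref{theoAll} and \ref{theoOften}}
\label{secMain}

\subsection{A bound for all lengths}

The idea is that a grammar with a small vocabulary can be improved. We re-encode
some short stretches of the text with new words. One word in each stretch is
longer than its cost warrants, and the other words lose almost nothing. This
refines the replacement of repeated pairs which underlies the square-root bound.

By Lemma \ref{lemBasic}(i), $V_n=O(n)$. By the ergodic decomposition, it therefore
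suffices to take an ergodic process with $h>0$ and an $\epsilon\in(0,\frac18]$,
and to show that $V_n>n^{1-4\epsilon}$ for all large $n$ almost surely. The claim
about $\E V_n$ then follows because $h>0$ implies $P(h_F>0)>0$. Put
\[
b:=\frac{\log n}{h},\qquad S:=\frac b\epsilon,\qquad K:=2+\frac{2a}{h},\qquad
\delta:=\frac{h\epsilon^2}{4K}.
\]
Take $\gamma$ from Lemma \ref{lemTypical} for this $\delta$, and apply that lemma
with $\eta:=\gamma\delta\epsilon/(4hK)$. It defines bad positions and typical
strings. Almost surely, for large $n$, the text $X_{1:n}$ has at most $\eta n$ bad
positions. Also $c(X_{1:n})\ge hn-o(n)$ by (\ref{Barron}). Suppose that
$V:=V_n\le n^{1-4\epsilon}$ for a large $n$.

\medskip

\textbf{Step 1: cutting the grammar into segments.} As in \cite{Rytter03}, traverse
the derivation tree of $\Gamma(X_{1:n})$ from left to right and descend into each
nonterminal only at its first visit. By Lemma \ref{lemBasic}(iii), every rule is
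read exactly once. Remove from the rules the $V-1$ occurrences at which we
descend. The rules fall into fewer than $2V$ runs of symbols, and these runs cover
disjoint intervals of the text.

Cut each run, from the left, into \emph{segments}. A segment is a shortest block
of symbols that covers at least $S$ letters, and its \emph{span} is the number of
letters covered. Each run leaves a remainder that covers fewer than $S$ letters.
A symbol costs at most $a$ per covered letter by Lemma \ref{lemBasic}(iii), and at
most $\log n\le hS$ by (\ref{Cost}). Thus a segment costs at most
\begin{align}
\label{SegCost}
aS+hS=hKS/2 .
\end{align}
The delimiters, the removed occurrences, and the remainders together cost
$O(V\log n)=o(n)$.

If $\mathcal{J}=\mathcal{F}$, we also discard the segments that lie in secondary
rules. Each secondary nonterminal then has a second occurrence in the start rule,
by Lemma \ref{lemBasic}(ii). Lemma \ref{lemRepeats}, applied to these occurrences,
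shows that the secondary rules have total length $o(n)$, and hence cost $o(n)$.
For both classes, the remaining segments cost at least $(h-\delta/2)n$.

\medskip

\textbf{Step 2: selecting segments.} Call a segment of span $s$ \emph{expensive}
if it costs at least $(h-\delta)s$. By (\ref{SegCost}), an expensive segment has
$s\le KS$. The other segments cost at most $(h-\delta)n$ in total, so the
expensive ones cost at least $\delta n/2$. By (\ref{SegCost}) again, there are at
least $\delta\epsilon n/(hKb)$ of them.

At most $2\eta n/(\gamma b)=\delta\epsilon n/(2hKb)$ segments cover more than
$\gamma b/2$ bad positions. The span of an expensive segment takes $O(\log n)$
values. Hence we can select $\Omega(n/(\log n)^2)$ expensive segments which have
the same span $s\in[S,KS]$ and cover at most $\gamma b/2$ bad positions each. In
their expansions, every substring of length at least $b/2$ is typical.

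\medskip

\textbf{Step 3: re-encoding.} Put
\[
r:=\left\lceil\frac{s-\epsilon b}{(1-3\epsilon)b}\right\rceil,\qquad
k:=\left\lfloor\frac{s-\epsilon b}{r}\right\rfloor,\qquad
k':=s-(r-1)k .
\]
Then $1/\epsilon\le r=O(1)$, and $(s-\epsilon b)/r\ge(1-3\epsilon)(1-1/r)b$.
Therefore
\[
(1-4\epsilon)b\le k\le(1-3\epsilon)b,\qquad
\epsilon b\le k'-k\le\epsilon b+r .
\]
Split the expansion of each selected segment into a \emph{head} of length $k'$ and
$r-1$ further pieces of length $k$. All of these are typical. Let
$M:=\lfloor e^{(h+\delta)k}\rfloor$. Since $\delta/h\le\epsilon/2$, we have
$V\le M\le n^{1-5\epsilon/2}$. The pieces of length $k$ take at most $M$ values.
The heads take at most $e^{(h+\delta)k'}=O(Mn^{3\epsilon/2})$ values. So the $M$
most frequent heads account for at least $n^{1-2\epsilon}$ selected segments.

Append to the grammar a rule made of terminals for each of these heads and for each
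piece of length $k$. Replace each of those segments with its $r$ new nonterminals.
No expansion changes, the untouched symbols keep their costs, and the grammar stays
in $\mathcal{J}$. The at most $2M$ new rules cost $O(M\log n)=o(n^{1-2\epsilon})$.
An occurrence of a new nonterminal costs at most $\ell(D_X+3M)\le(h+2\delta)k$.
Since $rk\le s-\epsilon b$, each replacement saves at least
\[
(h-\delta)s-(h+2\delta)(s-\epsilon b)\ge h\epsilon b-3\delta KS
=\frac{\epsilon\log n}{4}.
\]
There are at least $n^{1-2\epsilon}$ replacements, so the new grammar is cheaper
than $\Gamma(X_{1:n})$. This contradiction proves Theorem \ref{theoAll}.

\subsection{A bound for infinitely many lengths}

Put
\[
\rho(n):=\frac{\log\log\log n}{\log n},\qquad\theta(n):=\frac{\rho(n)}{\log n}.
\]
For large $m$, the function $\theta$ decreases on $[m,\infty)$. Comparison with an
integral and $1/\log\frac32<3$ give
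\begin{align}
\label{Sum}
\sum_{i\ge0}\theta\bigl((3/2)^im\bigr)\le3\rho(m).
\end{align}
Lemma \ref{lemKraft} will show that the code has redundancy of order $\rho(m)$ per
letter on strings of length $m$. This redundancy vanishes on long strings, and by
(\ref{Split}) it can decrease only through $\Delta$.

We use the following results from \cite[Theorem 5, Remark 2, and the proof of
Lemma 2]{Debowski11}. For an ergodic process with $h>0$, we have
$\limsup_nc(X_{1:n})/n\le h$ almost surely. For a stationary finite-energy process,
$\lim_n\E c(X_{1:n})/n=h$ and
\begin{align}
\label{Repeat}
P(\rep(X_{1:n})\ge k)\le n^2K_0q^k/2 .
\end{align}
In particular, $P(\rep(X_{1:n})>K_1\log n)\le n^{-3}$ for some $K_1$ and all large
$n$. Hence $\Delta(X_{1:n})=O(V_n\log n)$ almost surely, and
$\E\Delta(X_{1:n})=O(\E V_n\log n)$. As $n\theta(n)=\psi(n)\log n$, it suffices to
prove
\begin{align}
\label{GoalMean}
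\limsup_{n\to\infty}\frac{\E\Delta(X_{1:n})}{n\theta(n)}&\ge\frac h{20}
&&\text{for finite-energy processes},\\
\label{GoalAS}
\limsup_{n\to\infty}\frac{\Delta(X_{1:n})}{n\theta(n)}&\ge\frac h{20}
\quad\text{a.s.}&&\text{for ergodic processes with $h>0$}.
\end{align}
The latter is then applied to the ergodic components. Below, $m$ is a large integer
for which Lemma \ref{lemKraft} holds.

\medskip

\textbf{The bound in the mean.} We telescope over doubling lengths, as in
\cite[Lemma 1]{Debowski11}. Let $f(n):=\E c(X_{1:n})/n$. By (\ref{Split}) and
stationarity, $f(n)-f(2n)\le\E\Delta(X_{1:2n})/(2n)$. If (\ref{GoalMean}) fails,
then (\ref{Sum}) and $f(n)\to h$ yield
\[
f(m)\le h+\tfrac3{20}h\rho(m).
\]
Lemma \ref{lemKraft} and the source coding inequality give
$(1-\rho(m)/3)\,mf(m)\ge hm-\log(2e^a)$. Thus $f(m)\ge h+h\rho(m)/3-O(1/m)$, a
contradiction for large $m$.

\medskip

\textbf{The almost sure bound.} The failure of (\ref{GoalAS}) tells us only about
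prefixes of the text, so we must choose the splitting points with care. Suppose
that (\ref{GoalAS}) fails with positive probability. Call a time $t$ \emph{good} if
\[
\Delta(X_{t+1:t+n})\le\frac h{20}\,n\theta(n)\quad\text{for all }n\ge n_0,
\]
where $n_0$ is so large that time $0$ is good with positive probability. Call $t$
\emph{isolated} if $[t,t+m/6]$ contains no good time. By ergodicity, the
probability $p_m$ that $0$ is isolated tends to zero as $m\to\infty$. Fix a large
$m\ge n_0$. Fix also a realization for which $0$ is good and the almost sure
statements used below hold, and let $N\to\infty$.

Start from the interval $(0,N]$ and split recursively. An interval is split if it
is longer than $m$ and its closed middle third contains a good time, and it is
split at such a time. Every interval obtained begins at a good time. The final
intervals factorize $X_{1:N}$ into at most $3N/m$ strings $u_i$. The lengths of the
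split intervals that contain a given position exceed $m$ and grow by factors of at
least $3/2$. Hence (\ref{Split}) and (\ref{Sum}) give
\begin{align}
\label{Leaves}
\sum_ic(u_i)\le c(X_{1:N})+\tfrac3{20}h\rho(m)N
\le hN+\tfrac3{20}h\rho(m)N+o(N).
\end{align}

For a lower bound, let $A:=\log(4e^a+2)$ and
\[
\phi(u):=\begin{cases}(1-\rho(m)/3)\,c(u)+A,&|u|\le m,\\ c(u)+A,&|u|>m.\end{cases}
\]
By Lemma \ref{lemKraft} and the Kraft inequality for $c$, we have
$\sum_{u\in\X^+}e^{-\phi(u)}\le\frac12$. So the minimum of $\sum_i\phi(u_i)$ over
all factorizations of a string satisfies the Kraft inequality. By (\ref{Barron}),
\begin{align}
\label{LeavesLow}
hN-o(N)\le\sum_ic(u_i)-\frac{\rho(m)}3\sum_{i:|u_i|\le m}c(u_i)+\frac{3AN}m .
\end{align}

A final interval longer than $m$ has no good time in its middle third. The times
between one third and one half of its length are then isolated, and they make up at
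least $1/7$ of it. By the ergodic theorem, such intervals have total length at most
$7p_mN+o(N)$. By Lemma \ref{lemBasic}(i), their strings cost at most $14ap_mN+o(N)$.
Since (\ref{LeavesLow}) implies $\sum_ic(u_i)\ge hN-3AN/m-o(N)$, the strings with
$|u_i|\le m$ cost at least $hN/2$ when $m$ and $N$ are large. Now (\ref{Leaves}) and
(\ref{LeavesLow}) yield
\[
\left(\tfrac16-\tfrac3{20}\right)h\rho(m)\le3A/m,
\]
which is false for large $m$. This proves (\ref{GoalAS}) and Theorem
\ref{theoOften}.

\section{Grammar-based codes}
\label{secCodes}

Throughout this section, $\Gamma$ is an admissibly minimal transform.

\subsection{Minimal grammars and their splitting}

\begin{lemma}
\label{lemBasic}
\begin{enumerate}
\item[(i)] We have $c(w)\le a(|w|+1)$ and
$\voc{\Gamma(w)}\le a(|w|+1)/\ell(D_X)$.
\item[(ii)] If $\mathcal{J}\subset\mathcal{F}$ then each secondary nonterminal of
$\Gamma(w)$ occurs at least twice in the start rule.
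\item[(iii)] If $\mathcal{J}\in\{\mathcal{G},\mathcal{F}\}$ then each nonterminal of
$\Gamma(w)$ occurs in the derivation tree, and each occurrence of a symbol in a
rule costs at most $a$ times the length of its expansion.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The grammar with the single rule $A_1\to w$ is a block grammar, and every rule
of $\Gamma(w)$ is followed by a delimiter.

(ii) Deleting a nonterminal that occurs at most once in a flat grammar saves a
delimiter and increases the cost of no other symbol.

(iii) If some nonterminals are missing from the tree, the first of them occurs in no
rule, and deleting it lowers the cost. An occurrence that violates the second claim
could be spelled out at a lower cost without leaving the class.
\end{proof}

For flat classes, the next proof is that of \cite{Debowski11}. For $\mathcal{G}$, we
must allow for long rules that are used once.

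\begin{lemma}
\label{lemSplit}
Inequality (\ref{Split}) holds if $\mathcal{J}=\mathcal{G}$ or
$\mathcal{J}\subset\mathcal{F}$.
\end{lemma}
\begin{proof}
Let $\G=\Gamma(uv)$, $V=\voc{\G}$, and $L=\rep(uv)$. Call a nonterminal
\emph{single} if it labels one node of the derivation tree, and \emph{multiple}
otherwise. By Lemma \ref{lemBasic}, a multiple nonterminal has an expansion of length
at most $L$, and its rule costs at most $aL$. That rule contains no single
nonterminal. Each symbol in the rule of a single nonterminal covers a definite
interval of $uv$.

Form a grammar $\G_u$ for $u$ as follows. Keep the numbering and the rules of the
multiple nonterminals. From the other rules, erase the symbols whose intervals lie
within $v$. At most one occurrence of a multiple nonterminal in these rules meets both
$u$ and $v$. Replace it with the part of its expansion that lies in $u$. Form $\G_v$
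symmetrically. Both grammars belong to $\mathcal{J}$, because in the flat case only
$A_1$ is single and they are the croppings of $\G$.

The spelled-out parts cost at most $aL$. Three kinds of symbols of $\G$ are kept in
both grammars. The delimiters cost at most $aV$. The rules of multiple nonterminals
cost at most $a(V-1)L$. Finally, the single nonterminals that meet both $u$ and $v$
form a path in the tree, along which the index increments sum to less than $V$. By
(\ref{Cost}), $\ell(D_X+1+d)\le a'd$ for some $a'$ and all $d\ge1$, so this path costs
at most $a'V$. Therefore $\|\G_u\|+\|\G_v\|\le\|\G\|+(a+a')V(1+L)$.
\end{proof}

\subsection{Redundancy of local encoders}

A local encoder reserves codewords for all integers, whereas a short text uses few
of them. The resulting loss is comparable to the redundancy of the Lempel-Ziv code
\cite{LouchardSzpankowski97}. The triple logarithm appears because the Kraft sum must
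converge.

\begin{lemma}
\label{lemKraft}
For infinitely many $m$,
\[
\sum_{1\le|u|\le m}\exp\bigl[-(1-\rho(m)/3)\,c(u)\bigr]\le2e^a .
\]
\end{lemma}
\begin{proof}
Put $\sigma(T):=\sum_{i:\ell(i)\le T}e^{-\ell(i)}\ell(i)/T$. By the Kraft inequality,
$\sum_{s\ge1}\sigma(2^s)\le2\sum_ie^{-\ell(i)}\le2$. As the harmonic series diverges,
$\sigma(T)\log T\le e^{-a}/2$ for infinitely many $T=2^s$. Take a large such $T$, and
let $m:=\lfloor e^{T/2}\rfloor$ and $\rho:=(\log\log T)/T$. Then $\rho\ge\rho(m)/3$.

By convexity, $e^{\rho x}\le1+(x/T)\log T$ for $0\le x\le T$. The final delimiter
$D_X+1$ has cost $a$, so
\[
\sum_{i\ne D_X+1,\ \ell(i)\le T}e^{-(1-\rho)\ell(i)}
\le1-e^{-a}+\sigma(T)\log T\le1-e^{-a}/2 .
\]
For $|u|\le m$, all integers in the encoding of $\Gamma(u)$ are $O(m)$ by Lemma
\ref{lemBasic}(i), so they cost at most $T$. The integer $D_X+1$ occurs only at the
end, and the encoding determines $u$. Hence the sum in the lemma is at most
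$\sum_{r\ge0}(1-e^{-a}/2)^r=2e^a$.
\end{proof}

\section{Two examples}
\label{secExamples}

In this section $D_Y=2$, and all costs are measured in bits. Terminals and delimiters
will cost $8$ bits, so $V_n\le n+1$. In both examples the secondary rules of a minimal
grammar are distinct. Otherwise we could use the earlier of two equal rules and delete
the later one.

\subsection{A transform that attains the bound}

We prove Theorem \ref{theoSharp}. Here $D_X=2$ and the $X_i$ are independent fair bits.

\medskip

\textbf{The encoder.} For $t\ge8$ let $\mu_t:=2^{-\lceil\lg(t\lg^2t)\rceil}$. Give the
integers $0,\dots,3$ codewords of length $8$. Call the integers $4,5,\dots$
\emph{slots}. In the start rule, the $i$-th secondary nonterminal uses the $i$-th slot.
Taking the slots in order, give $2^t\mu_t$ of them codewords of length $t$, for
$t=8,9,\dots$, and say that these have \emph{level} $t$. The Kraft sum is less than
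one. The number of slots of level at most $t$ is $M_t\asymp2^t\mu_t$, so (\ref{Cost})
holds.

\medskip

\textbf{The dictionaries.} For large $t$ put
\[
g_t:=\lceil\lg(60\lg^2t\,\lg\lg t)\rceil,\qquad d_t:=2^{-g_t}/\mu_t .
\]
Then $g_t$ is nondecreasing, $g_t\sim2\lg\lg t$, the number $d_t$ is an integer, and
\begin{align}
\label{Width}
g_td_t\le t/10,\qquad1/d_t=O(g_t/t).
\end{align}
Collect slots downward from the last slot of level $t$ until their Kraft sum equals
$2^{-g_t}$. Each level $i\le t$ has Kraft sum $\mu_i\ge\mu_t$, so the lowest level used,
$j_t$, exceeds $t-d_t$. Equality can be reached because $2^{-g_t}$ and these $\mu_i$ are
multiples of $2^{-(t-d_t)}$.

Thus there is a complete prefix-free set $\mathcal{W}_t$ of binary words which has one
word of length $i-g_t$ for each collected slot of level $i$. Its mean word length
$\Lambda_t:=\sum_{u\in\mathcal{W}_t}2^{-|u|}|u|$ lies between $t-d_t-g_t$ and $t$. The
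ratios $r_t:=g_t/\Lambda_t$ satisfy
\begin{align}
\label{Smooth}
r_t\ge r_{t-1}-2g_t/t^2\quad\text{for large }t .
\end{align}
Indeed, suppose first that $g_t=g_{t-1}$. The length distribution of $\mathcal{W}_t$
then arises from that of $\mathcal{W}_{t-1}$ by moving mass $1/d_t$ up by at most
$d_{t-1}\le d_t$. So $\Lambda_t\le\Lambda_{t-1}+1$, which gives (\ref{Smooth}). If
$g_t>g:=g_{t-1}$, then by (\ref{Width}),
$r_t\ge(g+1)/t\ge g/(t-1-d_{t-1}-g)\ge r_{t-1}$.

\medskip

\textbf{The class.} A \emph{dictionary} is one of the sets $\mathcal{W}_t$ or
$\{0,1\}^k$. Let $\mathcal{J}$ consist of the flat grammars that have the following form
for some dictionary $\mathcal{W}$. The secondary rules are words of $\mathcal{W}$, and
the start rule is $xz_1\dots z_Ny$. Here $x$ and $y$ are terminal strings shorter than
the longest word of $\mathcal{W}$, and each $z_i$ is a secondary nonterminal or a
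spelled-out word of $\mathcal{W}$. This class contains the block grammars and is closed
under flattening, deleting, and cropping. Let $\Gamma$ be minimal in $\mathcal{J}$.

\medskip

\textbf{A likely event.} Consider the $O(\lg n)$ dictionaries whose word lengths lie in
$[\frac12\lg n,5\lg n]$, and offsets $o\le5\lg n$. Such a dictionary $\mathcal{W}$ parses
$X_{o+1}X_{o+2}\dots$ into independent words $u_1,u_2,\dots$, distributed as $2^{-|u|}$,
with some mean length $\Lambda$. Given a list of secondary rules from $\mathcal{W}$, of
total length $Q$, let $\chi(u)$ be the least of $8|u|$ and the levels of the slots
assigned to $u$. Define $\xi$ by
\begin{align}
\label{Xi}
2^{-\xi/2}:=\sum_{u\in\mathcal{W}}2^{-(|u|+\chi(u))/2}
=\E2^{-(\chi(u_1)-|u_1|)/2}.
\end{align}
Clearly $|\xi|=O(\lg n)$. With probability $1-O(n^{-2})$ we have
$\rep(X_{1:n})\le4\lg n$ and, for all these dictionaries, offsets, and lists, and all
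$N\le n$,
\begin{align}
\label{Event}
\Bigl|\sum_{i\le N}|u_i|-N\Lambda\Bigr|\le n^{2/3},\qquad
\sum_{i\le N}(\chi(u_i)-|u_i|)\ge\xi N-4Q-10\lg n .
\end{align}
The bound on $\rep$ follows from (\ref{Repeat}), and the first part of (\ref{Event})
from Hoeffding's inequality. By Markov's inequality and (\ref{Xi}), each instance of the
second part fails with probability at most $2^{-2Q}n^{-5}$. The sum of $2^{-2Q}$ over all
lists is at most $2$, because $\sum_{u\in\mathcal{W}}2^{-2|u|}\le\frac12$. So a union
bound applies. It now suffices to show $V:=V_n=O(\psi(n))$ on this event.

\medskip

\textbf{Comparison of costs.} Let $s$ be the largest level with $M_s\le\psi(n)$. Then
$s\sim\lg n$ and $M_s\asymp\psi(n)$. List all of $\mathcal{W}_s$ by increasing length.
Each word $u$ gets a slot of level at most $|u|+g_s$, so (\ref{Event}) yields
\begin{align}
\label{Upper}
c(X_{1:n})\le n+r_sn+O(\psi(n)\lg n).
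\end{align}

Assume that $V-1>\psi(n)$, and let $\mathcal{W}$ be a dictionary for $\Gamma(X_{1:n})$.
It has more than $\psi(n)$ words. Some of them are repeated in the text, and hence have
length at most $4\lg n$. In large dictionaries the ratio of the extreme word lengths is
close to one, so all word lengths of $\mathcal{W}$ lie in $[\frac12\lg n,5\lg n]$. The
secondary rules cost at least $8Q$, and $z_i$ costs at least $\chi(u_i)$. Therefore
(\ref{Event}) gives
\begin{align}
\label{Lower}
c(X_{1:n})\ge n+\xi n/\Lambda+4Q-O(n^{3/4}).
\end{align}
Let $\tau$ be the level of the last slot used. Then $\tau>s$ and $\tau\sim\lg n$. Since
$M_{\tau-1}<V$,
\begin{align}
\label{Tau}
\tau-s\le\lg(V/\psi(n))+O(1).
\end{align}
As $r_s=O(\lg\lg\lg n/\lg n)$, inequalities (\ref{Upper}) and (\ref{Lower}) exclude
$\xi\ge\frac12\lg\lg n$.

Suppose that $\mathcal{W}=\{0,1\}^k$. Then $2^\tau\mu_\tau=O(V)=O(2^k)$. Summing
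separately over the slots and the spelled-out words, we get
\[
2^{-\xi/2}\le2^{-k/2}\sum_{i\le\tau}2^{i/2}\mu_i+2^{-7k/2}=O(\mu_\tau^{1/2}).
\]
Thus $\xi\ge\lg\tau$, which is excluded.

So $\mathcal{W}=\mathcal{W}_t$ for some $t$. We have $\tau\le t$ because
$V-1\le\card\mathcal{W}_t\le M_t$. Write $g,d,j$ for $g_t,d_t,j_t$. The slots of level at
most $j$ and the spelled-out words contribute to (\ref{Xi}) at most
\[
2^{-(j-g)/2}\sum_{i\le j}2^{i/2}\mu_i+2^{-7(j-g)/2}=O(2^{g/2}\mu_j)=O(2^{-g/2}/d).
\]
If $\tau\le j$, this gives $\xi\ge2\lg d-O(1)$, which is again excluded. Hence
$j<\tau\le t$ and $t\sim s$. The slots of levels $j+1,\dots,\tau$ have Kraft sum at most
$2^{-g}(1-(t-\tau)/d)$. By the Cauchy-Schwarz inequality and $\sum_u2^{-|u|}=1$, they
contribute at most the square root of this number. Consequently,
\[
2^{-(\xi-g)/2}\le1-\frac{t-\tau}{2d}+O(1/d),\qquad\text{so}\qquad
\xi\ge g+\frac{t-\tau}d-O(1/d).
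\]
By (\ref{Smooth}), $r_t\ge r_s-3g(t-s)/t^2$. Together with (\ref{Width}), this gives
\[
\frac\xi{\Lambda_t}\ge r_t+\frac{10g(t-\tau)}{t^2}-O\!\left(\frac g{t^2}\right)
\ge r_s-O\!\left(\frac{(\tau-s)g}{t^2}\right).
\]
Since $ng/t^2\asymp\psi(n)\lg n$, comparing (\ref{Upper}) with (\ref{Lower}) shows that
$Q=O((\tau-s)\psi(n)\lg n)$. But $Q\ge\frac12(V-1)\lg n$. By (\ref{Tau}), the ratio
$v:=V/\psi(n)$ satisfies $v=O(1+\lg v)$, so it is bounded. The Borel-Cantelli lemma and
$V_n\le n+1$ complete the proof of Theorem \ref{theoSharp}.

\subsection{Many facts and few words}

We prove Theorem \ref{theoLiminf}. The source is a sliding-window variant of the Santa Fe
process of \cite{Debowski11}.

\medskip

\textbf{The process.} Let $(R_i)_{i\in\mathbb{Z}}$ and $(Z_k)_{k\ge1}$ be independent fair
bits. Let $\mathsf{e}(k)$ be the Elias delta code \cite{Elias75}. It is prefix-free with
Kraft sum one, and its lengths are nondecreasing with $|\mathsf{e}(k)|\sim\lg k$. Let
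$K_i$ be the number whose codeword is a prefix of $R_iR_{i-1}R_{i-2}\dots$, and put
\[
X_i:=(R_i,Z_{K_i}).
\]
This process is stationary, with $D_X=4$. Later bits $R_i$ are independent of earlier
letters, so it has finite energy with $K_0=1$ and $q=\frac12$. Fact $Z_k$ can be read off
as soon as the reversal of $\mathsf{e}(k)$ occurs among the observed $R_i$. In $n$ letters
this fails with probability at most
$(1-2^{-|\mathsf{e}(k)|})^{\lfloor n/|\mathsf{e}(k)|\rfloor}$. For any $\beta<1$, this
tends to zero uniformly in $k\le n^\beta$. So the process is strongly nonergodic and
satisfies (\ref{Premise}).

\medskip

\textbf{The encoder.} Let $\ell_0(m):=8$ for $m\le5$ and $\ell_0(m):=|\mathsf{e}(m)|+8$ for
$m>5$. We will choose $5<M_1<n_1<M_2<n_2<\dots$ and put
\[
\ell(m):=\max\Bigl\{\ell_0(m),\
\max_{j:M_j<m}\bigl\lceil(1+2/j)\lg\min\{m,n_j+5\}\bigr\rceil\Bigr\}.
\]
This function is nondecreasing, and it satisfies the Kraft inequality because
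$\ell\ge\ell_0$. It satisfies (\ref{Cost}) because the term for each fixed $j$ is bounded.
Let $\Gamma$ be minimal in $\mathcal{D}$ for this encoder.

At stage $j$, put $\epsilon:=1/j$ and $\eta:=\epsilon/100$. Call a position $i\ge1$
\emph{open} if $|\mathsf{e}(K_i)|>i$. This event depends only on $R_{1:i}$, and its
probability tends to zero as $i\to\infty$. Choose $k$, and
$M=M_j:=2^{k+\lfloor\eta k\rfloor}+5$, so large that:
\begin{enumerate}
\item[(a)] $M>n_{j-1}$ if $j>1$, and $\ell(M)=\ell_0(M)\le(1+2\eta)k$;
\item[(b)] $\sum_{m>M}m^{-(1+2\epsilon)/(1+\epsilon)}\le\frac14$;
\item[(c)] with probability greater than $1-\eta$, at most $\eta k$ of the positions
$1,\dots,k$ are open.
\end{enumerate}
Choose also an integer $k^*\ge\eta^{-1}\lg(4M)$. We now estimate $V_n$ for $n=n_j$, with
constants that do not depend on the choice of $n_j$.

\medskip

\textbf{Comparison of costs.} Given $(Z_k)$, the block $X_{1:k}$ is determined by $R_{1:k}$
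and by its second components at the open positions. So the blocks described in (c) lie in
a set of at most $M-5$ strings. Take this set as the secondary rules, parse the text into
$k$-blocks, and spell out the other blocks. The $R$-parts of consecutive blocks are
independent. Hence, except with probability $e^{-\Omega(n)}$,
\begin{align}
\label{Cheap}
c(X_{1:n})\le(1+2\eta)n+8\eta n+O(1)\le(1+11\eta)n .
\end{align}

Suppose that (\ref{Cheap}) holds and $V_n>4^{k^*}$. The secondary rules are distinct, so
their common length is at least $k^*$. Nonterminals therefore occur at most $n/k^*$ times in
the rules. The encoding uses only integers $m\le n+5$. Give $m$ the weight
$\phi(m):=\lg(4M)$ if $5<m\le M$, and $\phi(m):=\ell(m)/(1+\epsilon)$ otherwise. By (b),
\[
\sum_{m\le n+5}2^{-\phi(m)}\le6\cdot2^{-4}+\tfrac14+\tfrac14<1 .
\]
The encoding of $\Gamma(X_{1:n})$ has total weight at most
\[
\frac{1+11\eta}{1+\epsilon}\,n+\eta n\le(1-0.4\epsilon)n .
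\]
The integer encodings of grammars form a prefix-free set, so at most
$2^{(1-0.4\epsilon)n}$ texts have an encoding of so small a weight. Each text has
probability at most $2^{-n}$. Altogether, $P(V_n>4^{k^*})\le e^{-\Omega(n)}$. It remains to
choose $n_j>M$ so large that this bound is below $n_j^{-j}$ and $\omega(n_j)\ge4^{k^*}$.
This proves Theorem \ref{theoLiminf}.

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Counting typical strings}
\label{appTypical}

In both appendices the process is stationary and ergodic, with entropy rate $h>0$. The
Shannon-McMillan-Breiman theorem and the Borel-Cantelli lemma have a standard consequence.
If sets $E_n\subset\X^n$ satisfy $\limsup_nn^{-1}\log\card E_n<h$, then almost surely
$X_{1:n}\in E_n$ for only finitely many $n$. In particular, cf.\ \cite{Barron85,Shields96},
\begin{align}
\label{Barron}
\sum_{w\in\X^n}e^{-\Phi(w)}\le1\ \text{ for all }n\quad\Longrightarrow\quad
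\liminf_{n\to\infty}\frac{\Phi(X_{1:n})}n\ge h\ \text{ a.s.}
\end{align}

Given $T\subset\X^m$, call a position in a string \emph{bad} if a substring of length $m$
that is not in $T$ starts there. The next lemma is a form of the bound for built-up sets in
\cite{Shields96}.

\begin{lemma}
\label{lemTypical}
For every $\delta>0$ there is a $\gamma>0$ with the following property. For every $\eta>0$
there are $m$ and $T\subset\X^m$ such that:
\begin{enumerate}
\item[(i)] almost surely, $X_{1:n}$ has at most $\eta n$ bad positions for all large $n$;
\item[(ii)] for all large $k$, at most $e^{(h+\delta)k}$ strings of length $k$ have at most
$\gamma k$ bad positions. We call these strings \emph{typical}.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\gamma<\frac14$ so small that $H(2\gamma)+2\gamma\log D_X\le\delta/2$, where $H$ is
the binary entropy function. By the Shannon-McMillan-Breiman theorem, there are $m$ and $T$
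with $\card T\le e^{(h+\delta/2)m}$ and $P(X_{1:m}\notin T)<\eta$. Claim (i) follows from the
ergodic theorem.

Parse a typical string from the left, cutting off a word of $T$ when possible and a single
letter otherwise. There are at most $\gamma k+m\le2\gamma k$ single letters. The string is
determined by their positions, their values, and at most $k/m$ words of $T$. This leaves at
most $e^{kH(2\gamma)}D_X^{2\gamma k}e^{(h+\delta/2)k}$ possibilities.
\end{proof}

\section{A bound for the total length of repeats}
\label{appRepeats}

This lemma takes the place of finite energy in Theorem \ref{theoAll}. Related estimates
appear in \cite{Shields92}.

\begin{lemma}
\label{lemRepeats}
Let $\alpha<1$ and $0<\zeta<\frac12$. Almost surely, the following holds for all large $n$.
If each of at most $n^\alpha$ disjoint intervals of $X_{1:n}$ carries a string that also
occurs at an earlier position, then these intervals have total length less than $\zeta n$.
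\end{lemma}
\begin{proof}
Apply Lemma \ref{lemTypical} with $\delta=\zeta h/2$ and $\eta=\gamma/4$. Suppose that the
claim fails for a large $n$. Shorten the intervals so that their total length is
$\lceil\zeta n\rceil$, and erase them from $X_{1:n}$. The remaining string $y$ has length
$k=n-\lceil\zeta n\rceil\ge n/3$. It has at most $\eta n+mn^\alpha\le\gamma k$ bad positions,
so it is typical.

The text can be restored from $y$ and three integers per interval, namely its start, its
length, and the start of the earlier copy. Hence $X_{1:n}$ belongs to a fixed set of at most
$\exp[(h+\delta)(1-\zeta)n+o(n)]$ strings. Since $(h+\delta)(1-\zeta)<h$, this happens only
finitely often, almost surely.
\end{proof}

\end{document}
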